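\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathsf A}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
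\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\title{Power transfer between randomly perturbed waveguides\\ at all large separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two parallel step-index waveguides whose interfaces have random fluctuations of size $\eps$ over a range of order $\eps^{-2}$. The diffusion limit of Borcea and Garnier describes their exchange of power as long as the evanescent coupling $e^{-\eta d}$ across the gap $d$ is at least of order $\eps^2$, and gives zero for wider gaps. We find the leading term of the transferred wave, and its law, whatever the rate at which $d\to\infty$. The analysis is for the full Helmholtz equation and any number of guided modes, with no forward scattering approximation and no spectral truncation. For single mode waveguides the transferred power has exact order $\min(1,\eps^{-4}e^{-2\eta d})+\eps^2/(1+\eps^2d)$. The second term is due to radiation that leaks from one waveguide and is captured by the other. The captured wave is conditionally Gaussian for $d\ll\eps^{-4}$ and is a double stochastic integral beyond.
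\end{abstract}

\section{Introduction}

Two dielectric waveguides placed side by side exchange power because the tails of their guided modes overlap. The effect is exploited in directional couplers and is a nuisance, called crosstalk, in other devices. Real waveguides have rough walls, which couple the guided modes to each other and to the radiation continuum \cite{marcuse}.

The mathematical theory of such random open waveguides goes back to Kohler and Papanicolaou \cite{KP}. Gomez \cite{gomez,gomezRB} included the evanescent modes and rough boundaries, and Garnier \cite{garnier} studied the intensity fluctuations. These works obtain diffusion limits for the forward going amplitudes. Reflection in the presence of radiative loss is analyzed, for surface waves on a lattice, by Garnier and Sharma \cite{GS}.

The closest work to ours is that of Borcea and Garnier \cite{BG}, who consider two waveguides at distance $d$, with interface fluctuations of size $\eps$ on a range of order $\eps^{-2}$. Let $\eta$ be the decay rate of the mode tails. Under the forward scattering approximation they find the limit of the amplitudes in three regimes. If $e^{-\eta d}$ is much larger than $\eps^2$, or comparable to it, a fraction of order one of the power changes sides. In their very weak coupling regime $e^{-\eta d}\ll\eps^2$, the limit has no transfer. This last regime contains all gaps beyond about $(2/\eta)\log(1/\eps)$, and the limit says nothing about the size or the law of the crosstalk there.

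We determine both. For single mode waveguides with nondegenerate fluctuations, the fraction $\cP^\eps$ of the power that crosses over satisfies, in probability and for every $d=d(\eps)\to\infty$,
\begin{equation}\label{eq:headline}
\cP^\eps\asymp\min\big(1,\eps^{-4}e^{-2\eta d}\big)+\frac{\eps^2}{1+\eps^2d}.
\end{equation}
Thus the exponential decay in $d$ stops at $d\approx(3/\eta)\log(1/\eps)$. It is followed by a plateau of height $\eps^2$ that extends to $d\approx\eps^{-2}$, and then by a decay like $1/d$. Our main result, Theorem \ref{thm:main}, gives the limit of the rescaled wave in the second waveguide, as a process in range, throughout the very weak coupling regime and for any number of modes. On the way we prove Theorem \ref{thm:first}, a diffusion approximation that covers the three regimes of \cite{BG} at once.

The mechanism behind the second term of \eqref{eq:headline} is known in optics. Marcuse \cite{marcuse71} estimated the crosstalk caused by scattering using perturbation theory, and Melati et al.\ \cite{melati} observed it in photonic circuits. We know of no earlier limit theorem for it. It cannot be read off the forward scattering model. Backward radiation contributes at the same order as forward radiation, and for $d\gg\eps^{-2}$ the transfer is carried by waves with longitudinal wavenumber near zero, a band that is removed in \cite{gomez,BG} before the limit $\eps\to0$ is taken.

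We work instead with the integral form of the Helmholtz equation and eliminate the continuous spectrum exactly, by a Schur complement. This needs bounds that are uniform in $d$, despite the sharp resonances of grazing waves trapped in the gap. Reciprocity then reduces the transferred wave to a bilinear form in the independent fluctuations of the two waveguides. The probabilistic tools are classical: martingale decompositions in the manner of Gordin \cite{gordin}, Bernstein's blocks, and the principle that a quadratic form is nearly Gaussian when its operator norm is small relative to its Hilbert--Schmidt norm \cite{dejong}.

Section \ref{sec:form} sets up the problem and section \ref{sec:res} contains the results. The ideal waveguides are studied in section \ref{sec:ideal}, and the two theorems are proved in sections \ref{sec:rand} and \ref{sec:two}. Section \ref{sec:sum} is a summary. Some technical proofs are in the appendixes.

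\section{Formulation of the problem}\label{sec:form}

The medium is that of \cite{BG}. In the $(z,x)$ plane, ideal waveguide $1$ occupies $d/2<x<d/2+D$ and ideal waveguide $2$ is its mirror image in $x=0$. The index of refraction ${\rm n}^{(0)}$ is $n>1$ inside them and $1$ outside. Near either waveguide we use the coordinate $y=|x|-d/2$, so that its interfaces are at $y=q\in\{0,D\}$. For
\[
0<z<\ell:=L/\eps^2,
\]
interface $q$ of waveguide $j$ is moved outward by $\eps D\nu_{j,q}(z)$. This defines the index ${\rm n}^{(\eps)}$.

The four processes $\nu_{j,q}$ are independent, bounded, stationary and centered. They have the same covariance $\cR$, with spectral density $\hR(\kappa)=\int\cR(z)e^{i\kappa z}dz$. Let $\cF_z$ be the $\sigma$-algebra that they generate up to range $z$. We assume the mixing condition of \cite{PK}, also used in \cite{BG}:
\[
\int_0^\infty\varphi^{1/2}<\infty,\qquad
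\varphi(s)=\sup\big\{|\PP(B|A)-\PP(B)|:\ A\in\cF_0,\ B\in\sigma(\nu(z),z\ge s)\big\}.
\]
Since $\varphi$ is nonincreasing, $\varphi(s)=o(s^{-2})$ and $\int_0^\infty s\varphi(s)ds<\infty$. Also $|\cR(s)|\le C\varphi(|s|)$. We put $\varphi=1$ on the negative axis.

Let $k$ be the wavenumber and $Q=k^2(n^2-1)$. We assume that no mode is exactly at cutoff:
\begin{equation}\label{eq:cutoff}
\sin(\sqrt QD)\ne0.
\end{equation}
This includes the single mode case $\sqrt QD<\pi$. The field solves $\Delta p+(k{\rm n}^{(\eps)})^2p=0$ and is the sum of a forward going guided wave $p^{\rm in}$ of the ideal system and an outgoing wave. Precisely,
\begin{equation}\label{eq:LS}
p=p^{\rm in}+GVp,\qquad V=k^2\big[({\rm n}^{(\eps)})^2-({\rm n}^{(0)})^2\big],
\end{equation}
where $G=(-\Delta-(k{\rm n}^{(0)})^2-i0)^{-1}$ is the outgoing Green's operator \cite{MS}. For $z>0$, this is the field of the source $f(x)\delta'(z)$ of \cite{BG} when $f$ is a combination of guided modes. Throughout, $\eps\to0$ and $d=d(\eps)\to\infty$, and all other parameters are fixed.

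\section{Statement of results}\label{sec:res}

\subsection{Ideal waveguides}

An isolated waveguide has $N\ge1$ guided modes $\phi_l(y)$, real and normalized in $L^2(\RR)$. Their wavenumbers are $\beta_1>\dots>\beta_N>k$ and their decay rates are $\eta_l=(\beta_l^2-k^2)^{1/2}$. Let $\eta=\eta_N$. We use signed indexes $a,b\in\{\pm1,\dots,\pm N\}$, with $\beta_{-l}=-\beta_l$, $\phi_{-l}=\phi_l$, $\eta_{-l}=\eta_l$, and we set $\sigma={\rm diag}(\sgn a)$. The subscripts $\pm$ denote the blocks $\pm a>0$ of vectors and matrices.

For a longitudinal wavenumber $\kappa\in\RR$ let $\mu=(k^2-\kappa^2)^{1/2}\in\RR_+\cup i\RR_+$. Let $\psi(y)$ be the solution of $-\psi''-Q\one_{(0,D)}\psi=\mu^2\psi$ that equals $e^{i\mu y}+re^{-i\mu y}$ for $y<0$ and is proportional to $e^{i\mu y}$ for $y>D$. With $\zeta=(\mu^2+Q)^{1/2}$,
\begin{equation}\label{eq:r}
\big(r,\psi(D)\big)=\frac{(iQ\sin\zeta D,\ 2\mu\zeta)}{2\mu\zeta\cos\zeta D-i(\mu^2+\zeta^2)\sin\zeta D}.
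\end{equation}
For $|\kappa|<k$ we have $|r|^2+|\psi(D)|^2=1$. We write $r_0,\psi_0$ for the values at normal incidence, $\kappa=0$.

For large $d$ the ideal pair has $N$ even and $N$ odd normalized modes $\phi_{l,e},\phi_{l,o}$, with wavenumbers
\begin{equation}\label{eq:split}
\beta_{l,e/o}=\beta_l\pm\beta_l'e^{-\eta_ld}+O(de^{-2\eta_ld}),\qquad\beta_l'=\eta_l\phi_l(0)^2/\beta_l.
\end{equation}
With suitable signs of the modes, the combinations
\[
\Phi_{1,a},\ \Phi_{2,a}=\tfrac12\big(\beta_{l,e}^{-1/2}\phi_{l,e}\pm\beta_{l,o}^{-1/2}\phi_{l,o}\big),\qquad l=|a|,
\]
are concentrated on waveguides $1$ and $2$. We write the guided part of $p$ as
\begin{equation}\label{eq:Ec}
E^c(z)A(z):=\sum_{j,a}A_{j,a}(z)e^{i\beta_az}\Phi_{j,a}.
\end{equation}
The terms with $a>0$ collect $p^{\rm in}$ and the guided waves emitted by $Vp$ at smaller ranges. Those with $a<0$ collect the waves emitted at larger ranges. Hence $A_+(0)=A^{\rm in}$, which we take to be a fixed vector, and $A_-(\ell)=0$. We set $A^\eps(t)=A(t/\eps^2)$ for $0\le t\le L$, with $A^\eps=0$ if \eqref{eq:LS} is not uniquely solvable. For $N=1$ the forward amplitudes $A^\eps_{1,1},A^\eps_{2,1}$ are the $u_\pm$ of \cite{BG}.

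In the ideal system $\partial_tA^\eps=i\sigma\Theta A^\eps$. Here $\Theta$ acts on the modes $a=\pm l$ as
\[
\Theta=\eps^{-2}\Big[\frac{\beta_{l,e}+\beta_{l,o}}2-\beta_l+\frac{\beta_{l,e}-\beta_{l,o}}2\,S\Big],
\]
and $S$ exchanges the two waveguides. If $\Pi$ is the projection on $a=\pm N$, then
\begin{equation}\label{eq:theta}
\Theta=\theta\,(\Pi S+o(1)),\qquad\theta:=\beta_N'\eps^{-2}e^{-\eta d}.
\end{equation}

\subsection{Random waveguides: transfer of order one}

Let $h_{a,q}=(QD/2|\beta_a|)^{1/2}\phi_a(q)$ and $g_a=h_{a,0}^2=h_{a,D}^2$. Define
\begin{align}
\lambda_a(\kappa)&=\frac{QDg_a}{\pi\mu}(1+\re r)\,\hR(\beta_a-\kappa)\quad(|\kappa|<k),\qquad\Lambda_a=\int_{-k}^k\lambda_a\,d\kappa,\label{eq:lambda}\\
\fs_a&=-2D\eta_ag_a\cR(0)+\frac{QDg_a}\pi\int_\RR\Big[\frac{i(1+r)}{2\mu}-\sum_l\frac{\phi_l(0)^2}{\kappa^2-\beta_l^2}\Big]\hR(\beta_a-\kappa)\,d\kappa,\nonumber\\
\fb_a&=i\sgn(a)\,\fs_a-2\sum_b\sgn(ab)\,g_ag_b\int_0^\infty\cR(s)e^{i(\beta_b-\beta_a)s}ds.\nonumber
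\end{align}
Then $\Lambda_a=2\im\fs_a$ is the leakage rate of mode $a$, and $\lambda_a$ is its distribution over the directions of radiation. We write $\Lambda,\fs,\fb$ for the diagonal matrices with these entries.

For $\omega$ in the finite set $\{\beta_a,\beta_b-\beta_a\}$, let $B_{j,q}(\omega,t)$ be jointly Gaussian complex Brownian motions, independent for distinct $(j,q)$, with
\[
B(-\omega,t)=\overline{B(\omega,t)},\qquad\EE\big[B(\omega,t)\overline{B(\omega',t)}\big]=\one_{\omega=\omega'}\hR(\omega)\,t.
\]
Let $M=M_1\oplus M_2$, where $(M_j)_{ab}=i\sgn(a)\sum_qh_{a,q}h_{b,q}B_{j,q}(\beta_b-\beta_a,\cdot)$. The white noise model is the It\^o equation
\begin{equation}\label{eq:model}
dP=(dM+\fb\,dt+i\sigma\Theta\,dt)P,\quad P(0)=I,\qquad\sA^\Theta(t)=P(t)\sA^\Theta(0),
\end{equation}
with $\sA^\Theta_+(0)=A^{\rm in}$ and $\sA^\Theta_-(L)=0$. It\^o's formula gives $d(P^*\sigma P)=-P^*\Lambda P\,dt$. So $P^*\sigma P\le\sigma$, which implies $|P_{--}(L)^{-1}|\le1$, and $\sA^\Theta$ is well defined.

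\begin{theorem}\label{thm:first}
Let $\eps\to0$ and $d\to\infty$ in any way. There are events $\Omega_\eps$, with $\PP(\Omega_\eps^c)\le C_m(\eps+e^{-\eta d})^m$ for every $m$, on which \eqref{eq:LS} has a unique solution. The L\'evy--Prokhorov distance between the laws of $A^\eps$ and $\sA^\Theta$ on $C([0,L])$ tends to zero.
\end{theorem}

If $N=1$ and $\hR(2\beta_1)=0$, then $M$ is diagonal. Up to a common phase, \eqref{eq:model} is then the diffusion of \cite[section 6.2]{BG}, with their constant $\Gamma=g_1^2\hR(0)$ and with leakage rate $\Lambda_1$.\footnote{The part $\kappa>0$ of the integral in \eqref{eq:lambda} is the large $d$ limit of the leakage coefficient in \cite[Theorem 5.1]{BG}. By our computation, the closed formula printed in the arXiv version of \cite{BG} is half of this, being the contribution of one parity of the radiation modes. Our $\theta$ is $\beta_1'$ times theirs.} The moderate and very weak coupling regimes are $\theta\to\infty$ and $\theta\to0$.

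\subsection{Random waveguides: very weak coupling}

Now let $\theta\to0$ and let the incident wave be in waveguide $1$, that is, $A_2^{\rm in}=0$. Denote by $P_1\oplus P_2$ and $(\sA_1,0)$ the solution of \eqref{eq:model} with $\Theta=0$, and put $\sA_1=0$ outside $[0,L]$. There are three cases, each with its own scale $\gamma$:
\begin{enumerate}
\item[(i)] $\eps^2d\to\bar d\in[0,\infty)$, and $\gamma=\eps$;
\item[(ii)] $\eps^2d\to\infty$, $\eps^4d\to0$, and $\gamma=d^{-1/2}$;
\item[(iii)] $\eps^4d\to\tilde d\in(0,\infty]$, $e^{ikd}\to e^{i\vartheta}$, and $\gamma=d^{-1/2}$.
\end{enumerate}
Every sequence $(\eps,d)$ has a subsequence in one of these cases, and always $\gamma^2\asymp\eps^2/(1+\eps^2d)$. We define in each case a process $W=(W_a)$, the source of the captured wave.

In cases (i) and (ii) introduce the measure on $\RR\times(-k,k)$
\[
\fm(dt,d\kappa)=\begin{cases}
\displaystyle\sum_{m\ge0}|r|^{4m}\,\delta_{t_m(\kappa)}(dt)\,d\kappa,\qquad t_m(\kappa)=(2m+1)\bar d\,\kappa/\mu,&\text{in case (i)},\\[3mm]
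\displaystyle k\sum_{m\ge0}\frac{|r_0|^{4m}}{2m+1}\,dt\,\delta_0(d\kappa),&\text{in case (ii)}.
\end{cases}
\]
The term $m$ describes rays that cross the gap $2m+1$ times, and $t_m$ is their advance in range. Conditionally on $B$, the $W_a$ are independent, centered, circular complex Gaussian processes with independent increments, $W_a(0)=0$, and
\begin{equation}\label{eq:Wgauss}
\frac d{dt}\EE\big[|W_a(t)|^2\,\big|\,B\big]=\frac\pi2\sum_b\int\lambda_a(\kappa)\lambda_b(\kappa)\,|\sA_{1,b}(t-t')|^2\,\fm(dt',d\kappa).
\end{equation}
The integral is finite because $\lambda_a=O(\mu)$ and $1-|r|^2\ge c\mu^2$.

In case (iii) let $\xi_{j,a}=\sum_qh_{a,q}\psi_0(q)B_{j,q}(\beta_a,\cdot)$ and
\begin{align}
\Xi(t)&=\frac{e^{i\pi/4}}{\sqrt{8\pi k}}\sum_{m\ge0}\frac{r_0^{2m}}{\sqrt{2m+1}}\exp\Big(i(2m+1)\vartheta+\frac{ikt^2}{2(2m+1)\tilde d}\Big),\nonumber\\
dW_a(t)&=QD\Big[\sum_b\int_0^L\Xi(t-t')\,\sA_{1,b}(t')\,d\xi_{1,b}(t')\Big]d\xi_{2,-a}(t).\label{eq:Wfar}
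\end{align}
These are It\^o integrals, after the constant factor in $\sA_1=P_1\sA_1(0)$ is taken out.

\begin{theorem}\label{thm:main}
Let $A_2^{\rm in}=0$ and $\theta\to0$. Suppose that one of {\rm(i)--(iii)} holds and that $\theta/(\theta+\gamma)\to\alpha\in[0,1]$. Then $\big(A_1^\eps,\ A_2^\eps/(\theta+\gamma)\big)$ converges in distribution in $C([0,L])$ to $(\sA_1,\sA_2)$, where
\begin{equation}\label{eq:limit}
\sA_2(t)=P_2(t)\Big[\sA_2(0)+i\int_0^tP_2^{-1}\sigma\big(\alpha\,\Pi\sA_1\,dt'+(1-\alpha)\,dW\big)\Big]
\end{equation}
and $\sA_2(0)$ is determined by $\sA_{2,+}(0)=0$, $\sA_{2,-}(L)=0$.

All moments of $\one_{\Omega_\eps}\sup_t|A_2^\eps|/(\theta+\gamma)$ are bounded. If $d$ is at most a power of $1/\eps$, then the transferred power $\cP^\eps=|A_{2,+}^\eps(L)|^2$ satisfies
\[
\EE\big[\big(\cP^\eps/(\theta+\gamma)^2\big)^m\big]\longrightarrow\EE\big[|\sA_{2,+}(L)|^{2m}\big]\qquad\text{for all }m\ge1.
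\]
\end{theorem}

\subsection{Single mode waveguides}

Let $N=1$, with incident amplitude $1$ in waveguide $1$ and $0$ in waveguide $2$, and drop the index $a=1$. Assume $\hR(0)>0$ and $\hR(\beta)>0$. The first corollary is the precise form of \eqref{eq:headline}.

\begin{corollary}\label{cor:order}
Let $\cP_*=\min(1,\theta^2)+\eps^2/(1+\eps^2d)$. For any $d(\eps)\to\infty$,
\[
\lim_{C\to\infty}\liminf_{\eps\to0}\PP\big(C^{-1}\cP_*\le\cP^\eps\le C\cP_*\big)=1.
\]
\end{corollary}

When the guided wave is not backscattered, as in \cite{BG}, the limit is explicit.

\begin{corollary}\label{cor:explicit}
Suppose also that $\hR(2\beta)=0$. In Theorem \ref{thm:main},
\[
\EE|\sA_{2,+}(L)|^2=\alpha^2e^{-\Lambda L}\,\frac{2\Gamma L-1+e^{-2\Gamma L}}{2\Gamma^2}+(1-\alpha)^2\,\mathcal V,
\]
where, with $\mathcal V_0=\frac{\pi k}2\lambda(0)^2(1-e^{-\Lambda L})^2/\Lambda^2$,
\[
\mathcal V=\begin{cases}
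\displaystyle\frac\pi2\sum_{m\ge0}\int_{-k}^k\lambda^2|r|^{4m}\,(L-|t_m|)_+\,e^{-\Lambda(L-t_m)}d\kappa&\text{in case {\rm(i)}},\\[3mm]
\mathcal V_0\sum_{m\ge0}|r_0|^{4m}/(2m+1)&\text{in case {\rm(ii)}},\\[2mm]
\mathcal V_0\,\big|\sum_{m\ge0}(r_0e^{i\vartheta})^{2m}/\sqrt{2m+1}\,\big|^2&\text{in case {\rm(iii)} with }\tilde d=\infty.
\end{cases}
\]
If $\alpha=0$, then $|\sA_{2,+}(L)|^2/\mathcal V$ is a standard exponential variable in the first two cases, and a product of two independent ones in the third.
\end{corollary}

In particular, on the plateau $e^{-\eta d}\ll\eps^3$, $d\ll\eps^{-2}$, the transferred power is asymptotically exponential, with a mean that does not depend on $d$:
\[
\EE[\cP^\eps]\sim\eps^2Le^{-\Lambda L}\,\frac\pi2\int_{-k}^k\frac{\lambda(\kappa)^2}{1-|r|^4}\,d\kappa.
\]

\section{Analysis in ideal waveguides}\label{sec:ideal}

Only the field near the waveguides matters in \eqref{eq:LS}. For $s=1,2$, let $H^s$ be the Sobolev space on the interval $-1<y<D+1$, with one copy for each waveguide, and let $H^{-s}$ be its dual. Let $\cH^s=L^2((0,\ell);H^s)$, with norm $\|\cdot\|_s$. The pairing $\la\cdot,\cdot\ra$ is bilinear. We fix $\eta'=5\eta/6$.

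\subsection{The Green's function}

Let $\widehat G(\kappa)$ be the symbol of $G$ as a convolution in $z$, and let $\widehat G^\infty$ be the direct sum of the symbols of two isolated waveguides. For an isolated waveguide, $\widehat G^\infty(y,y')=\frac i{2\mu}e^{-i\mu y}\psi(y')$ when $y\le\min(0,y')$. Matching plane waves in the gap gives $\widehat G=\widehat G^\infty+\widehat G^d$, with blocks
\begin{equation}\label{eq:Gd}
\widehat G^d_{21}=\widehat G^d_{12}=\frac i{2\mu}\,\frac{e^{i\mu d}}{1-r^2e^{2i\mu d}}\,\psi\otimes\psi,\qquad
\widehat G^d_{11}=\widehat G^d_{22}=re^{i\mu d}\,\widehat G^d_{21}.
\end{equation}
A guided mode $(\phi,\beta)$ contributes $\phi\otimes\phi/(\kappa^2-\beta^2-i0)$ to the symbol, and $\frac i{2\beta}e^{i\beta|z|}\phi\otimes\phi$ to the kernel. Let $K$ and $K^\infty$ be what remains of $G$ and $G^\infty$ when all these terms are removed, and let $K^d=K-K^\infty$. Thus $K$ carries the radiation and evanescent modes. Its symbol is symmetric, even in $\kappa$, and has nonnegative imaginary part. Kernels and symbols of $K^d$ and of its blocks are measured in $H^2\otimes H^2$.

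\begin{lemma}\label{lem:green}
For large $d$, \eqref{eq:split} holds. Up to $O(e^{-\eta'd})$ in $H^2$, $\Phi_{j,a}$ equals $(2|\beta_a|)^{-1/2}\phi_a$ on waveguide $j$ and zero on the other one. The operator $K^\infty:\cH^{-1}\to\cH^1$ is bounded uniformly in $\eps$, and its kernel at the interface points is in $L^2(\RR)$. Moreover,
\begin{equation}\label{eq:Kd}
\|\widehat K^d\|_{L^2(\RR)}\le C,\qquad\|K^d\|_{\cH^{-2}\to\cH^2}\le C\eps^{-1/2},
\end{equation}
and for small $\mu_0>0$,
\begin{equation}\label{eq:graze}
\big\|\widehat K^d-\one_{\{|\kappa|<k,\ \mu>\mu_0\}}\widehat G^d\big\|_{L^2(\RR)}\le C(\mu_0+1/d).
\end{equation}
\end{lemma}

The proof is in appendix \ref{ap:green}. On $\mu>\mu_0$ the geometric series for \eqref{eq:Gd} converges uniformly in $d$, and each term oscillates as $d\to\infty$. So \eqref{eq:graze} implies that $\widehat K^d\to0$ weakly in $L^2$.

\subsection{Propagation across the gap}

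For a convolution operator $K'$ we write $|K'|_\ell$ for the $L^2$ norm of its kernel on $(-2\ell,2\ell)$. Its operator norm on $(0,\ell)$ is at most $C\eps^{-1}|K'|_\ell$. For a source $u$ on one waveguide let
\[
[u]=\sup_{z\le\ell}\Big|\int_0^z\la\psi_0,u(z')\ra dz'\Big|.
\]
The next lemma, proved in appendix \ref{ap:cross}, describes $K_{21}=K_{12}$.

\begin{lemma}\label{lem:cross}
In cases {\rm(i)--(iii)}, $|K_{21}|_\ell\le C\gamma/\eps$ and
\begin{equation}\label{eq:weakK}
\|K_{21}u\|_2\le\frac\gamma\eps\Big(C[u]+o(1)\,\frac{\|u\|_{-2}}\eps\Big).
\end{equation}
In case {\rm(iii)}, $K_{21}(z)=\gamma\big(\Xi(\eps^2z)\psi_0\otimes\psi_0+o(1)\big)$ uniformly for $|z|\le2\ell$.

In cases {\rm(i)} and {\rm(ii)}, $\|K_{21}\|_{\cH^{-2}\to\cH^2}=o(\gamma/\eps^2)$. Let $\mathcal K(z)=K_{21}(z;q',q)$, let $s,\omega\in\RR$, and let $\chi$ be Lipschitz and supported in $[-L,L]$. Then, in these two cases,
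\begin{equation}\label{eq:wigner}
\frac{\eps^2}{\gamma^2}\int\mathcal K(z)\overline{\mathcal K(z+s)}e^{i\omega z}\chi(\eps^2z)\,dz\to\one_{\omega=0}\int e^{-i\kappa s}\chi(t)\frac{|\psi(q)\psi(q')|^2}{8\pi\mu^2}\,\fm(dt,d\kappa),
\end{equation}
and the same integral without the complex conjugation tends to zero.
\end{lemma}

\section{Analysis in randomly perturbed waveguides}\label{sec:rand}

For a random quantity, $X=O(\delta)$ means $\|X\|_{L^m}:=(\EE|X|^m)^{1/m}\le C_m\delta$ for every $m$. The norm in $L^2(0,\ell)$ is $\|\cdot\|$. For an interval $I\subset(0,\ell)$, $|I|$ is its length multiplied by $\eps^2$. We set
\[
\rho=\eps^{1/4}+e^{-\eta'd}.
\]

\subsection{Elimination of the radiation and evanescent modes}

With $J=Vp$, equation \eqref{eq:LS} is equivalent to
\begin{equation}\label{eq:exact}
A'=i\sigma(E^{c*}J+\eps^2\Theta A),\quad J=V(E^cA+KJ),\quad A_+(0)=A^{\rm in},\quad A_-(\ell)=0.
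\end{equation}
Since $V$ is real, the increment of $A^*\sigma A$ over $(0,\ell)$ is $-2\im\la\bar J,KJ\ra\le0$. So every solution satisfies
\begin{equation}\label{eq:flux}
|A_+(\ell)|^2+|A_-(0)|^2\le|A^{\rm in}|^2.
\end{equation}

In this section $q$ runs over the interfaces of both waveguides, or of one when only one is considered. Let $\partial_n$ be the outward normal derivative and define
\[
V^0=\eps QD\sum_q\nu_q\delta_q,\qquad\la h,V^1p\ra=\frac{QD^2}2\sum_q\nu_q^2\,\partial_n(hp)(q).
\]
The embeddings $H^1\subset C^{1/2}$ and $H^2\subset C^{1,1/2}$ give
\begin{equation}\label{eq:V}
\begin{aligned}
V&=O(\eps),&V-V^0&=O(\eps^{3/2})&&\text{from $\cH^1$ to $\cH^{-1}$},\\
V-V^0&=O(\eps^2),&V-V^0-\eps^2V^1&=O(\eps^{5/2})&&\text{from $\cH^2$ to $\cH^{-2}$},
\end{aligned}
\end{equation}
with deterministic constants. By Lemma \ref{lem:green}, $KV$ has norm at most $C\eps^{1/2}$ on $\cH^1$. Hence $T=V(I-KV)^{-1}$ is a symmetric operator from $\cH^1$ to $\cH^{-1}$ of norm at most $C\eps$, and $J=TE^cA$.

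We treat three systems together. The \emph{coupled system} is \eqref{eq:exact} for the unknown $U^{-1}A$, where $U(z)=e^{i\eps^2z\sigma\Theta}$, and we put $E=E^cU$. The matrix $U$ is unitary, it commutes with the diagonal matrices that depend only on $a$, and $|U'|\le Ce^{-\eta d}$. In the \emph{separate system} $j\in\{1,2\}$ we keep only the amplitudes $A_j$. We restrict $\Phi_{j,a}$, $V$ and $K$ to waveguide $j$, and put $U=I$. This defines $E_j$ and $T_j$. The two separate systems are independent. Each of the three systems has the form
\begin{equation}\label{eq:sys}
A'=i\sigma(E^*J+w),\quad J=T(EA+f),\quad A_+(0)=A^{\rm in},\quad A_-(\ell)=0,
\end{equation}
where we have added, for later use, a field $f\in\cH^1$ and a finite measure $w$. We write
\[
J[A]=TEA,\qquad J^0[A]=V^0EA,\qquad u[A]=J[A]-J^0[A].
\]

\subsection{Consequences of mixing}

\begin{lemma}\label{lem:mix}
Let $\zeta$ be a bounded centered process such that $\zeta(z)$ depends only on the $\nu_q$ on $[z-b,z]$. Let $H$ and $H_i$, $i\ge0$, be processes on $(0,\ell)$ with values in a Hilbert space, such that $H_i(z)$ is $\cF_{z-i-1}$ measurable. For $m\ge2$,
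\[
\Big\|\int\zeta H\,dz\Big\|_{L^m}\le C_m\sum_{i\ge0}\varphi(i-1-b)\Big[\Big(\int\|H_i\|_{L^m}^2dz\Big)^{1/2}+\int\|H-H_i\|_{L^m}dz\Big].
\]
\end{lemma}

\begin{proof}
For $z\in(n-1,n]$ write $\zeta=\sum_i\zeta_i$, where $\zeta_i(z)=\EE[\zeta(z)|\cF_{n-i}]-\EE[\zeta(z)|\cF_{n-i-1}]$. By mixing, $|\zeta_i|\le C\varphi(i-1-b)$. For fixed $i$, the integrals $\int_{n-1}^n\zeta_iH_i$ are martingale differences in $n$. Apply the inequalities of Burkholder and Minkowski to their sum, and the triangle inequality to $\int\zeta_i(H-H_i)$.
\end{proof}

Call a process $X$ \emph{slow} if it is adapted, deterministic and constant for $z\le0$, and satisfies $X(z)=O(1)$ and $X'(z)=O(\eps)$ uniformly in $z\le\ell$. Taking $H_i(z)=X(z-i-1)h(z)$, we get for slow $X$ and deterministic $h$
\begin{equation}\label{eq:basic}
\int_0^\ell\zeta Xh\,dz=O\big((1+b)^2\|h\|\big).
\end{equation}

\begin{lemma}\label{lem:clt}
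Let $Z=\sum_q\int\nu_qh_q\,dz$, with $h$ real and deterministic. If $\|h\|\le C$ and $\int|h|^4dz\to0$, then $\EE e^{iZ}-e^{-\Var Z/2}\to0$.
\end{lemma}

\begin{proof}
Cut $(0,\ell)$ into $n$ intervals that carry equal parts of $\|h\|^2$. Remove from each its initial piece of length $b$, or all of it if it is shorter. The removed part of $h$ has norm at most $(nb\int|h|^4)^{1/4}\to0$. Let $Z_i$ be the remaining integrals. By the covariance inequalities for $\varphi$-mixing \cite{bradley}, the characteristic function of $\sum Z_i$ factorizes up to $Cn\varphi(b)$, and its variance is additive up to $Cn\varphi(b)^{1/2}$. By \eqref{eq:basic}, $\EE|Z_i|^3\le Cn^{-3/2}$. Let $\int|h|^4\to0$, then $b\to\infty$, then $n\to\infty$.
\end{proof}

\subsection{The propagator}

The mean effect of the continuous spectrum is given by the distributions $\fu_a$ on one waveguide,
\[
\la h,\fu_a\ra=\frac{QD^2}{\sqrt{2|\beta_a|}}\sum_{q=0,D}\Big[\frac{\cR(0)}2\partial_n(\phi_ah)(q)+Q(\phi_ah)(q)\int K_{11}(s;q,q)\cR(s)e^{-i\beta_as}ds\Big].
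\]
Let $\fs_a^d=(2|\beta_a|)^{-1/2}\la\phi_a,\fu_a\ra$. By Parseval's formula, $\im\fs_a^d\ge0$ and $\fs^d_a=\fs^d_{-a}$. Since $\widehat K^d\to0$ weakly, $\fs^d\to\fs$. Define $Y$ by $Y=I$ for $z\le0$ and
\begin{equation}\label{eq:Y}
Y'=i\sigma(E^*V^0E+\eps^2\fs^d)Y=:\Big(\eps\sum_q\nu_qF_q+i\eps^2\sigma\fs^d\Big)Y.
\end{equation}
The matrices $F_q(z)$ are deterministic and bounded. Up to $O(e^{-\eta'd})$, $UF_qU^{-1}$ acts only on the waveguide that contains $q$, with entries $i\sgn(a)h_{a,q}h_{b,q}e^{i(\beta_b-\beta_a)z}$. Put $\check F_q(z)=\int_0^\infty\cR(s)F_q(z-s)ds$. Let $Y^{[n]}(z)$ be the value of $Y$ at the last point to the left of $z$ of the grid of step $\ell/n$.

\begin{lemma}\label{lem:Y}
The processes $Y$ and $Y^{-1}$ are slow, and their suprema on $[0,\ell]$ are $O(1)$. The processes $Y(\cdot/\eps^2)$ are tight in $C([0,L])$, and $|Y_{--}(\ell)^{-1}|\le1$. For fixed $n$, uniformly in deterministic $h$,
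\begin{equation}\label{eq:riemann}
\Big\|\int_0^\ell h\big[\nu_q(Y-Y^{[n]})-\eps\check F_qY\big]dz\Big\|_{L^2}\le\big(Cn^{-1/2}+o(1)\big)\|h\|.
\end{equation}
\end{lemma}

\begin{proof}
We have $|Y'|\le C\eps|Y|$. Apply Lemma \ref{lem:mix} to \eqref{eq:Y} on $I=(z_0,z_1)$, with $H_i=\eps F_qY(z-i-1)\one_I$. This gives
\[
\|Y(z_1)-Y(z_0)\|_{L^m}\le C_m|I|^{1/2}\sup_{z\le z_1}\|Y(z)\|_{L^m}.
\]
Iterating over intervals with $C_m|I|^{1/2}\le1/2$, we get $Y(z)=O(1)$. Kolmogorov's criterion then gives tightness and the bound on the supremum. The coefficient in \eqref{eq:Y} has trace zero, so $\det Y=1$ and $Y^{-1}$ is a polynomial in $Y$. Also $(Y^*\sigma Y)'=-2\eps^2Y^*(\im\fs^d)Y\le0$, which implies $Y_{--}^*Y_{--}\ge I$.

To prove \eqref{eq:riemann}, fix $b$ and let $z_*$ be the grid point to the left of $z$. Split
\[
Y(z)-Y(z_*)=\big[Y(z_*\vee(z-b))-Y(z_*)\big]+\int_{z_*\vee(z-b)}^zY'.
\]
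For the bracket use Lemma \ref{lem:mix}, with $H_i$ obtained by changing $b$ to $b\vee(i+1)$. Its contribution is at most $C\big(n^{-1/2}+\sum_{i\ge b-1}(i+1)\varphi(i-1)\big)\|h\|$. The last term equals
\[
\eps\sum_{q'}\int_0^b\nu_{q'}(z-s)F_{q'}(z-s)ds\ Y(z)+O(\eps^2),
\]
except on a set of length $nb$, where the error is $O(\eps)$. These errors contribute $o(1)\|h\|$. By \eqref{eq:basic}, replacing $\nu_q(z)\nu_{q'}(z-s)$ by its mean $\one_{q=q'}\cR(s)$ also costs $o(1)\|h\|$. Now let $b\to\infty$.
\end{proof}

\subsection{The induced sources}

\begin{lemma}\label{lem:src}
Let $A=Ye\one_I$, where $e$ is a unit vector and $I$ is an interval. For every deterministic convolution $K'$ with kernel in $H^2\otimes H^2$,
\begin{equation}\label{eq:src}
\|u[A]\|_{-2}=O(\eps|I|^{1/2}),\qquad\|K'J^0[A]\|_2+\|K'J[A]\|_2=O(|K'|_\ell|I|^{1/2}).
\end{equation}
Let $\bar u[A]$ be equal to $\eps^2\sum_a\fu_ae^{i\beta_az}(UA)_{j,a}$ on waveguide $j$. If $X$ is slow and $h(z)$ is deterministic and bounded in $H^2$, then
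\begin{equation}\label{eq:hom}
\la Xh,u[A]-\bar u[A]\ra=O(\rho).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $K'J^0[A](z)=O\big(\eps(\int_I|K'(z-z')|^2dz')^{1/2}\big)$. Minkowski's inequality gives the bound on $K'J^0[A]$. Since $\|EA\|_2=O(\eps^{-1}|I|^{1/2})$, this bound together with \eqref{eq:Kd} and \eqref{eq:V} shows that
\[
KVEA=K^\infty VEA+K^d(V-V^0)EA+K^dJ^0[A]=O(|I|^{1/2})\quad\text{in }\cH^1.
\]
The same holds for $KJ[A]=(I-KV)^{-1}KVEA$. The bound on $u[A]=(V-V^0)EA+VKJ[A]$ follows. Finally $\|K'u\|_2\le C\eps^{-1}|K'|_\ell\|u\|_{-2}$, and \eqref{eq:src} is proved.

Next write $VKJ[A]=VKVEA+VKVKJ[A]$. The last term is $O(\eps^{3/2})$. In the first term we replace $V$ by $V^0$, using the first line of \eqref{eq:V} for $K^\infty$ and the second for $K^d$. We get
\[
u[A]=\eps^2V^1EA+V^0KV^0EA+O(\eps^{3/2})\quad\text{in }\cH^{-2}.
\]
The remainder contributes $O(\eps^{1/2})$ to \eqref{eq:hom}. In the term with $V^1$, \eqref{eq:basic} allows us to replace $\nu_q^2$ by $\cR(0)$ at the cost $O(\eps)$. The middle term gives a finite sum of integrals
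\[
\eps^2\iint(\nu_qXh_1)(z)\,K(z-z';q,q')\,(\nu_{q'}\widetilde Xh_2)(z')\,dz\,dz',
\]
with $\widetilde X$ slow, $h_1,h_2$ deterministic and bounded, and a kernel that is bounded in $L^2(\RR)$. Let $b=\eps^{-1/4}$.

Consider first the region $z'<z-b$. The integral $Z(z)$ over $z'$ is $O(1)$ by \eqref{eq:basic}, and it is $\cF_{z-b}$ measurable. Use Lemma \ref{lem:mix} with $H_i=\eps^2X(z-i-1)h_1Z$ for $i+1\le b$, and $H_i=0$ otherwise. It shows that this region contributes $O(\eps+1/b)$. The region $z<z'-b$ is symmetric.

On $|z-z'|\le b$, fix $s=z-z'$ and use \eqref{eq:basic} in the larger of the two variables. Replacing $\nu_q(z)\nu_{q'}(z-s)$ by $\one_{q=q'}\cR(s)$ costs $O(\eps b^2)$, which becomes $O(\eps b^{5/2})=O(\eps^{3/8})$ after integration against the kernel. In what remains we replace $(UA)(z-s)$ by $(UA)(z)$, replace $\Phi_{j,a}$ by its approximation in Lemma \ref{lem:green}, and extend the integral to all $s$. Since $|\cR(s)|\le C(1+|s|)^{-2}$, these changes cost $O(\rho)$. The sum of the resulting terms is $\la Xh,\bar u[A]\ra$.
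\end{proof}

Define
\[
\cN c(z)=i\int_0^zY^{-1}\sigma\big(E^*u[Yc]-\eps^2\fs^dYc\big)dz'.
\]
The vector $E^*\bar u[A]$ equals $\eps^2\fs^dA$, plus terms with the factors $e^{i(\beta_b-\beta_a)z}$, $a\ne b$, plus $O(\eps^2\rho)$. One integration by parts handles the oscillating terms. So \eqref{eq:hom} gives $\cN(e\one_{(0,z')})(z)=O(\rho)$ for fixed $z,z'$. By \eqref{eq:src}, the increment of this field over an interval $I$ in either variable is $O(|I|^{1/2})$, hence also $O(\rho^{1/2}|I|^{1/4})$. The same reasoning applies to $\int_0^z\la\psi_0,u[A]\ra$, because all the terms of $\bar u$ oscillate. Kolmogorov's criterion now yields
\begin{equation}\label{eq:Nsup}
\sup_{z,z'}|\cN(e\one_{(0,z')})(z)|=O(\rho^{1/2}),\qquad\big[u[Ye\one_I]\big]=O(\rho^{1/2}).
\end{equation}

We must apply these estimates to $A=Yc$, where $c$ depends on the whole realization. Let $\|c\|_{BV}$ be the supremum of $|c|$ plus the total variation, and let $\|c\|_*=\|c\|_\infty^{1/4}\|c\|_{BV}^{3/4}$. If $\mathcal L$ is a bounded linear map on $L^2(0,\ell)$, then
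\begin{equation}\label{eq:interp}
\|\mathcal Lc\|\le C\,\|c\|_*\ \sup_I\frac{\|\mathcal L\one_I\|}{|I|^{1/4}}.
\end{equation}
Indeed, let $c^{[n]}$ be the step approximation of $c$ on the grid of step $\ell/n$. Up to the last factor, $\|\mathcal Lc^{[n]}\|\le Cn^{3/4}\|c\|_\infty$. The difference $c-c^{[n]}$ is an integral against $dc$ of indicators of intervals with $|I|\le L/n$, so it contributes $Cn^{-1/4}\|c\|_{BV}$. Take $n\approx\|c\|_{BV}/\|c\|_\infty$.

By \eqref{eq:src}, Kolmogorov's criterion and \eqref{eq:interp}, and by \eqref{eq:Nsup} for the last bound, we have for all $c$ simultaneously
\begin{equation}\label{eq:allc}
\|K'J[Yc]\|_2\le O(|K'|_\ell)\|c\|_*,\qquad\|\cN c\|_{BV}\le O(1)\|c\|_*,\qquad\|\cN c\|_\infty\le O(\rho^{1/2})\|c\|_{BV}.
\end{equation}

\subsection{The boundary value problem}

With $A=Yc$, problem \eqref{eq:sys} becomes
\begin{equation}\label{eq:c}
c=c(0)+\cN c+v,\qquad v(z)=i\int_0^zY^{-1}\sigma(E^*Tf+w),
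\end{equation}
with $c_+(0)=A^{\rm in}$ and $(Yc)_-(\ell)=0$. The \emph{comparison problem} is the same problem without the term $\cN c$. It has a unique solution $c^0$, because $|Y_{--}(\ell)^{-1}|\le1$. Let $|w|$ be the total mass of $w$.

\begin{proposition}\label{prop:bvp}
There are a random constant $C_*=O(1)$ and an event $\Omega_\eps$, with $\PP(\Omega_\eps^c)\le C_m\rho^m$ for all $m$, with the following property. On $\Omega_\eps$, for each of the three systems and for all data, \eqref{eq:sys} has a unique solution $A=Yc$, and
\[
\|c\|_{BV}+\|c^0\|_{BV}+\rho^{-1/2}\|c-c^0\|_\infty\le C_*\big(|A^{\rm in}|+\|f\|_1+|w|\big).
\]
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, $\|v\|_{BV}\le O(1)(\|f\|_1+|w|)$, and the bound on $c^0$ follows. The difference $c-c^0$ solves the comparison problem with zero boundary data and with $\cN c$ in place of $v$. So $\|c-c^0\|_\infty\le C_1\rho^{1/2}\|c\|_{BV}$ by \eqref{eq:allc}. The second bound in \eqref{eq:allc} and Young's inequality give $\|c\|_{BV}\le C_2(\|c\|_\infty+\|v\|_{BV})$. Here $C_1,C_2=O(1)$ do not depend on the data. Let $\Omega_\eps$ be the event that $C_1C_2\rho^{1/2}\le1/2$ for all three systems. Markov's inequality bounds its complement, and on $\Omega_\eps$ the estimate follows by absorption. It implies uniqueness. For fixed $\eps$ the operator $\cN$ is compact in the supremum norm, so existence follows from the Fredholm alternative.
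\end{proof}

\subsection{Diffusion limit: proof of Theorem \ref{thm:first}}\label{sec:diff}

Multiplication by $U$ is an isometry of $C([0,L])$, so we may compare $U^{-1}A^\eps$ with $U^{-1}\sA^\Theta$. By Proposition \ref{prop:bvp}, the first is $Yc^0+o(1)$ in probability, where $c^0$ is a constant that depends continuously on $Y(\ell)$. The second is the same function of $U^{-1}P$. It suffices to show that every sequence has a subsequence along which $Y(\cdot/\eps^2)$ and $U^{-1}P$ have the same limit in law.

Let $M^\eps(t)=\eps\sum_q\int_0^{t/\eps^2}\nu_qF_q\,dz$ and $M^\Theta=\int U^{-1}dM\,U$. In the covariance of $M^\eps$, the terms that oscillate at a fixed nonzero frequency vanish in the limit by integration by parts, because $U'\to0$. The other terms give the covariance of $M^\Theta$, up to $o(1)$. The latter is uniformly Lipschitz in $t$, so it converges along a subsequence. By \eqref{eq:basic} and Lemma \ref{lem:clt}, $M^\eps$ and $M^\Theta$ then converge to the same continuous Gaussian martingale $M^*$. Similarly, $\sum_qF_q\check F_q+i\sigma\fs^d$ is bounded and tends weakly to $\fb$ as a function of $t$.

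By \eqref{eq:riemann} with $h=\eps F_q\one_{(0,t/\eps^2)}$, we have in the variable $t$
\[
Y(t)=I+\int_0^tdM^\eps\,Y^{[n]}+\int_0^t\Big(\sum_qF_q\check F_q+i\sigma\fs^d\Big)Y\,dt',
\]
up to an error of at most $Cn^{-1/2}+o(1)$ in $L^2$. Take a limit point $(M^*,Y^*)$ of $(M^\eps,Y)$. By mixing, the increments of $M^*$ after $t$ are independent of the pair up to $t$. Letting $\eps\to0$ and then $n\to\infty$, we get $dY^*=(dM^*+\fb\,dt)Y^*$, which has a unique strong solution. The process $U^{-1}P$ solves this equation with $M^\Theta$ in place of $M^*$, and the same approximation by Riemann sums shows that it has the same limit. \hfill$\square$

\medskip
Let $B^\eps_{j,q}(\omega,t)=\eps\int_0^{t/\eps^2}\nu_{j,q}e^{i\omega z}dz$. Applied to the separate systems, the argument gives the joint convergence
\begin{equation}\label{eq:joint}
(B^\eps,Y_1,Y_2)\Rightarrow(B,P_1,P_2),
\end{equation}
and $P_1,P_2$ are measurable functions of $B$.

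\section{Two very weakly coupled random waveguides}\label{sec:two}

We now prove Theorem \ref{thm:main}. Let $\tau$ be the matrix that exchanges $a$ and $-a$. In a separate system $E^*=\tau E^T$, and $\tau(E^*V^0E+\eps^2\fs^d)$ is symmetric. Therefore $Y^T\tau\sigma Y=\tau\sigma$, or
\begin{equation}\label{eq:sympl}
Y^{-1}\sigma=\sigma\tau Y^T\tau.
\end{equation}

\subsection{The exchange form}

For amplitudes $A$ of the separate system $1$ and $\widetilde A$ of the separate system $2$, let
\[
\cB(\widetilde A,A)=\la J[\widetilde A],K_{21}J[A]\ra,\qquad\cB^0(\widetilde A,A)=\la J^0[\widetilde A],K_{21}J^0[A]\ra.
\]
Applying $\cB$ column by column, define the matrix
\[
\cZ^\eps(t',t)=\gamma^{-1}\cB\big(Y_2\one_{(0,t'/\eps^2)},Y_1\one_{(0,t/\eps^2)}\big).
\]

\begin{lemma}\label{lem:B}
The field $\cZ^\eps$ is tight in $C([0,L]^2)$. For fixed $t,t'$, replacing $\cB$ by $\cB^0$ changes it by $o(1)$ in probability. For all $c,\tilde c$ simultaneously,
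\begin{equation}\label{eq:Bbound}
|\cB(Y_2\tilde c,Y_1c)|\le O(\gamma)\min\big(\|\tilde c\|_{BV}\|c\|_*,\ \|\tilde c\|_*\|c\|_{BV}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $A=Y_1e\one_I$ and $\widetilde A=Y_2e'\one_{I'}$. By \eqref{eq:basic} and \eqref{eq:src}, for deterministic $f$,
\begin{equation}\label{eq:iso}
|\la J^0[\widetilde A],f\ra|+|\la J[\widetilde A],f\ra|=O(\eps\|f\|_2),
\end{equation}
and likewise for $A$. By independence we may take $f=K_{21}J[A]$. Its norm is $O(|I|^{1/2}\gamma/\eps)$, by \eqref{eq:src} and Lemma \ref{lem:cross}. With the symmetric bound, this gives $\cB(\widetilde A,A)=O(\gamma\min(|I|,|I'|)^{1/2})$. By Kolmogorov's criterion, the H\"older norm of order $1/4$ of $\cZ^\eps$ is $O(1)$. This proves tightness. It also proves \eqref{eq:Bbound}, by \eqref{eq:interp} in one variable and integration by parts in the other.

Finally, $\cB-\cB^0=\la J[\widetilde A],K_{21}u[A]\ra+\la K_{12}u[\widetilde A],J^0[A]\ra$. By \eqref{eq:weakK}, \eqref{eq:src} and \eqref{eq:Nsup}, both $K_{21}u[A]$ and $K_{12}u[\widetilde A]$ have norm $o(\gamma/\eps)$. By \eqref{eq:iso} and independence, both terms are $o(\gamma)$.
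\end{proof}

\subsection{Reduction by reciprocity}\label{sec:red}

All estimates in this subsection are on $\Omega_\eps$. Let $(A,J)$ solve \eqref{eq:exact}. Proposition \ref{prop:bvp} and \eqref{eq:allc}, for the coupled system, show that $\|A\|_\infty$, $\|J\|_{-1}$, $\|K_{21}J_1\|_2$ and $\|K_{12}J_2\|_2$ are $O(1)$. Let $j'$ be the index other than $j$. By Lemma \ref{lem:green} and \eqref{eq:theta}, $(A_j,J_j)$ solves the separate system $j$ with the forcing
\[
f_j=K_{jj'}J_{j'}+O(e^{-\eta'd}/\eps),\qquad w_j=\eps^2\theta\,\Pi A_{j'}+o(\theta)+O(e^{-\eta'd}/\eps),
\]
where the errors are measured in $\cH^1$ and in total mass, respectively. Since $\gamma\ge\eps d^{-1/2}$,
\[
\theta+\gamma\ge\theta^{3/4}\gamma^{1/4}\ge c\,\eps^{-5/4}d^{-1/8}e^{-3\eta d/4},\qquad\text{so}\qquad e^{-\eta'd}/\eps=o(\theta+\gamma).
\]
In particular the forcing is $O(1)$. By Proposition \ref{prop:bvp}, $A_j=Y_jc_j$ with $\|c_j\|_{BV}=O(1)$.

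Fix an index $a$ and a range $z_0\in(0,\ell)$. Let $A^\sharp=Y_2c^\sharp$ solve the separate system $2$ with zero boundary data, $f=0$ and $w=\tau e_a\delta_{z_0}$. Then $\|c^\sharp\|_{BV}\le C_*$ for all $z_0$. The function $(A^\sharp)^T\tau\sigma A_2$ vanishes at $z=0$ and $z=\ell$. We integrate its derivative and use the symmetry of $T_2$ to get the exact identity
\begin{equation}\label{eq:recip}
A_{2,a}(z_0)=\la J[A^\sharp],f_2\ra+\int_0^\ell(A^\sharp)^T\tau w_2.
\end{equation}
Now $J_1=J[A_1]+T_1f_1$. By \eqref{eq:allc}, $\|K_{12}J[A^\sharp]\|_2=O(\gamma/\eps)$, while $\|T_1f_1\|_{-1}\le C\eps\|f_1\|_1$. Hence, uniformly in $z_0$,
\begin{equation}\label{eq:red}
A_{2,a}(z_0)=\cB(A^\sharp,A_1)+\eps^2\theta\int_0^\ell(A^\sharp)^T\tau\Pi A_1\,dz+O(\gamma)\|f_1\|_1+o(\theta+\gamma).
\end{equation}
With \eqref{eq:Bbound}, this proves
\begin{equation}\label{eq:mom}
\one_{\Omega_\eps}\|A_2\|_\infty=O(\theta+\gamma).
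\end{equation}

We can now show that the wave sent back to waveguide $1$ is negligible. By \eqref{eq:mom}, $\|c_2\|_*=O((\theta+\gamma)^{1/4})$. So, by \eqref{eq:allc} and \eqref{eq:Kd},
\[
K_{12}J_2=K_{12}J[Y_2c_2]+K_{12}T_2f_2=O\big((\theta+\gamma)^{1/4}+\eps^{1/2}\big).
\]
Thus $f_1$ and $w_1$ tend to zero. Let $c_1^0$ be the constant solution of the comparison problem $1$ without forcing. By Proposition \ref{prop:bvp} and linearity, $\|c_1-c_1^0\|_*\to0$ in probability. Likewise $\|c^\sharp-c^{\sharp0}\|_*\to0$, uniformly in $z_0$, where $c^{\sharp0}$ solves the comparison problem with the point source. By \eqref{eq:Bbound}, we may replace $A_1$ by $Y_1c_1^0$ and $A^\sharp$ by $Y_2c^{\sharp0}$ in \eqref{eq:red}.

The identity \eqref{eq:recip}, with $f_2=0$, holds for the comparison problem by the same computation. Reading it from right to left, we see that $A_2$ equals, up to $o(\theta+\gamma)$ in probability and uniformly in range, the solution of the comparison problem $2$ with zero boundary data and with
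\[
w=E_2^*T_2K_{21}J[Y_1c_1^0]+\eps^2\theta\,\Pi Y_1c_1^0.
\]
By \eqref{eq:sympl}, the corresponding function $v$ in \eqref{eq:c} is, in the variable $t$,
\begin{equation}\label{eq:v}
v(t)=i\gamma\,\sigma\tau\cZ^\eps(t,L)\,c_1^0+i\theta\int_0^tY_2^{-1}\sigma\Pi Y_1c_1^0\,dt'.
\end{equation}
It remains to find the limit of $\cZ^\eps$.

\subsection{Limit of the exchange form}

For a rectangle $I'\times I\subset[0,L]^2$, let $\cW^\eps(I'\times I)$ be the matrix with entries
\[
\cW^\eps_{ab}=\frac{\eps^2QD}\gamma\sum_{q',q}h_{a,q'}h_{b,q}\int_{I'/\eps^2}\int_{I/\eps^2}\nu_{2,q'}(z')e^{-i\beta_az'}K_{21}(z'-z;q',q)\,\nu_{1,q}(z)e^{i\beta_bz}\,dz\,dz'.
\]
By Lemma \ref{lem:green}, this is $\gamma^{-1}\cB^0(e_{-a}\one_{I'/\eps^2},e_b\one_{I/\eps^2})+o(1)$.

\begin{lemma}\label{lem:W}
On any finite family of rectangles, and jointly with \eqref{eq:joint}, $\cW^\eps$ converges in law to a random measure $\cW$. In case {\rm(iii)},
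\[
\cW_{ab}(dt',dt)=QD\,\Xi(t'-t)\,d\xi_{2,-a}(t')\,d\xi_{1,b}(t).
\]
In cases {\rm(i)} and {\rm(ii)}, the $\cW_{ab}$ are circular complex Gaussian white noises, independent of each other and of $B$, with
\begin{equation}\label{eq:control}
\EE|\cW_{ab}(I'\times I)|^2=\frac\pi2\int\lambda_a\lambda_b\,\chi_{I',I}(t)\,\fm(dt,d\kappa),\qquad\chi_{I',I}(t)=\int_I\one_{I'}(t+t'')\,dt''.
\end{equation}
\end{lemma}

\begin{proof}
Since $P_1,P_2$ are functions of $B$, it suffices to prove convergence jointly with $B^\eps$. In case (iii), insert the expansion of $K_{21}$ from Lemma \ref{lem:cross}. Its remainder contributes $o(1)$, by \eqref{eq:basic} applied in each variable. After integration by parts, the main term is a continuous function of $B^\eps$, and the claim follows.

Consider cases (i) and (ii). We first compute $\EE\big[\cW^\eps_{ab}(I'\times I)\overline{\cW^\eps_{a'b'}(\tilde I'\times\tilde I)}\big]$. Write the variables of the second factor as $z'+s'$ and $z+s$. The expectation produces the weight $\cR(s')\cR(s)e^{i\beta_{a'}s'-i\beta_{b'}s}$. Since $|K_{21}|_\ell\le C\gamma/\eps$, dominated convergence lets us fix $s,s'$. In the variables $z$ and $z''=z'-z$, the rest of the integrand is
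\[
\mathcal K(z'')\,\overline{\mathcal K(z''+s'-s)}\;e^{i(\beta_{a'}-\beta_a)z''}\,e^{i(\beta_{a'}-\beta_a+\beta_b-\beta_{b'})z}.
\]
If the last frequency is nonzero, the integral over $z$ is bounded and the limit is zero. Otherwise this integral is $\eps^{-2}\chi_{I'\cap\tilde I',I\cap\tilde I}(\eps^2z'')+O(1)$, and \eqref{eq:wigner} applies. So the limit vanishes unless $a=a'$ and $b=b'$. In that case the integrals over $s',s$ give $\hR(\beta_a-\kappa)\hR(\beta_b-\kappa)$. Since $|\psi(0)|^2+|\psi(D)|^2=2(1+\re r)$, we obtain \eqref{eq:control} for the intersection of the rectangles. The second moments without conjugation tend to zero, by the last assertion of Lemma \ref{lem:cross}.

Now let $Z$ be a real linear functional of the $\cW^\eps$. Write $Z=\la\nu_2,\mathsf k\nu_1\ra$, with $\nu_j=(\nu_{j,0},\nu_{j,D})$ and a real matrix kernel $\mathsf k$ on $(0,\ell)^2$. By Lemma \ref{lem:cross}, the operator norm of $\mathsf k$ tends to zero, and each of its rows and columns has $L^2$ norm at most $C\eps$. In particular its Hilbert--Schmidt norm is bounded. Real linear functionals of finitely many values of $B^\eps_j$ have the form $Z_j=\la\nu_j,h_j\ra$ with $|h_j|\le C\eps$.

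Condition on $\nu_1$. By \eqref{eq:basic}, $h=\mathsf k\nu_1+h_2$ is $O(\eps)$ at each point, so $\|h\|=O(1)$ and $\int|h|^4=O(\eps^2)$. By Lemma \ref{lem:clt}, $Z+Z_2=\la\nu_2,h\ra$ is conditionally asymptotically normal, with variance
\[
\la\nu_1,\mathsf M\nu_1\ra+2\la\mathsf k^T\cR h_2,\nu_1\ra+\Var Z_2,\qquad\mathsf M=\mathsf k^T\cR\,\mathsf k,
\]
where $\cR$ acts by convolution. The middle term tends to zero by \eqref{eq:basic}. The first term has mean $\Var Z$. Its kernel satisfies $|\mathsf M|\le C\eps^2$ and $\|\mathsf M\|_{HS}\le C\|\mathsf k\|_{op}\|\mathsf k\|_{HS}\to0$. A fourth cumulant of $\nu_1$ is at most $C\varphi(s)$, where $s$ is the largest gap between its ordered arguments. Hence
\[
\Var\la\nu_1,\mathsf M\nu_1\ra\le C\|\mathsf M\|_{HS}^2+C\eps^4\ell\int_0^\ell s^2\varphi(s)\,ds\to0,
\]
because $s^2\varphi(s)\to0$. It follows that $\EE e^{i(Z+Z_1+Z_2)}-e^{-(\Var Z+\Var Z_1+\Var Z_2)/2}\to0$.
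\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Fix $t$ and let $I=(0,t/\eps^2)$. By Lemma \ref{lem:B}, $\cZ^\eps(t,L)=\gamma^{-1}\cB^0(Y_2\one_I,Y_1)+o(1)$. We replace $Y_2$ and then $Y_1$ by step functions. For $f$ independent of system $2$, \eqref{eq:riemann} gives
\[
\la J^0[(Y_2-Y_2^{[n]})\one_I],f\ra=\la u',f\ra,\qquad u'=\eps^2QD\,\one_I\sum_q\delta_q\,E_2(z,q)\check F_qY_2,
\]
up to an error of at most $(Cn^{-1/2}+o(1))\,\eps\,(\EE\|f\|_2^2)^{1/2}$ in $L^2$. Entry $b$ of the row $E_2(z,q)\check F_q(z)$ is a constant times $e^{i\beta_bz}$. Therefore $\|u'\|_{-2}=O(\eps)$ and, by integration by parts, $[u']=O(\eps)$. Take $f=K_{21}J^0[Y_1]$. By \eqref{eq:weakK} and \eqref{eq:iso}, $\la u',f\ra=\la K_{12}u',J^0[Y_1]\ra=o(\gamma)$. So the first replacement costs $(Cn^{-1/2}+o(1))\gamma$.

By \eqref{eq:riemann}, the bound \eqref{eq:basic} holds in $L^2$ for $\zeta=\nu_q$ and $X=Y_2^{[n]}$, with a constant independent of $n$ once $\eps$ is small. The estimates on $J^0$ in \eqref{eq:src} and \eqref{eq:iso} therefore hold in $L^2$ for $Y_2^{[n]}$, and the same argument replaces $Y_1$ by $Y_1^{[n]}$. Thus $\cZ^\eps(t,L)$ is approximated in probability, as $\eps\to0$ and then $n\to\infty$, by the finite sums
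\[
\int_0^t\int_0^LY_2^{[n]}(t')^T\,\tau\,\cW^\eps(dt',dt'')\,Y_1^{[n]}(t'').
\]
By Lemma \ref{lem:W}, these converge to the Riemann sums of $\int_0^t\int_0^LP_2^T\tau\,d\cW\,P_1$. The Riemann sums converge as $n\to\infty$, by the isometry for white noise given $B$ in cases (i) and (ii), and by It\^o's isometry in each variable in case (iii). This holds jointly for finitely many $t$, so by tightness $\cZ^\eps(\cdot,L)$ converges in $C([0,L])$, jointly with \eqref{eq:joint}.

Also $c_1^0\Rightarrow\sA_1(0)$, and $W(t)=\int_0^t\int_0^Ld\cW\,\sA_1$ is the process \eqref{eq:Wgauss} or \eqref{eq:Wfar}. The relation \eqref{eq:sympl} passes to $P_2$. So \eqref{eq:v} gives
\[
\frac{v(t)}{\theta+\gamma}\Rightarrow i\int_0^tP_2^{-1}\sigma\big((1-\alpha)\,dW+\alpha\,\Pi\sA_1\,dt'\big).
\]
The solution of the comparison problem is continuous in $(Y_2,v)$, and \eqref{eq:limit} follows.

The moment bound is \eqref{eq:mom}. Since $\theta\to0$, $\PP(\Omega_\eps^c)$ is smaller than any power of $\eps$, and $\cP^\eps$ is bounded by \eqref{eq:flux}. If $d$ is at most a power of $1/\eps$, so is $1/\gamma$. Then $\Omega_\eps^c$ does not contribute to the limit of the moments, and they converge by uniform integrability.
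\end{proof}

\subsection{Single mode waveguides}

Corollary \ref{cor:order} is proved in appendix \ref{ap:order}. In the setting of Corollary \ref{cor:explicit}, $P_j$ is diagonal. Its forward entry is $\exp(i\Psi_j(t)+i\omega_0t-\Lambda t/2)$, where $\omega_0$ is a real constant and $\Psi_1,\Psi_2$ are independent real Brownian motions of variance $2\Gamma t$. Hence $\sA_{1,-}=0$ and $|\sA_{1,+}(t)|^2=e^{-\Lambda t}$. The term of $\sA_{2,+}(L)$ that multiplies $\alpha$ has second moment
\[
e^{-\Lambda L}\,\EE\Big|\int_0^Le^{i(\Psi_1-\Psi_2)}dt\Big|^2=e^{-\Lambda L}\int_0^L\!\!\int_0^Le^{-2\Gamma|t-t'|}dt\,dt'.
\]
The other term is centered given $\Psi_1,\Psi_2$. In cases (i) and (ii) it is conditionally circular Gaussian. Its variance is the integral of \eqref{eq:Wgauss} against $e^{-\Lambda(L-t)}dt$, which is the deterministic number $\mathcal V$. In case (iii) with $\tilde d=\infty$ the kernel $\Xi$ is constant. The term is then $\Xi$ times a product of two conditionally independent circular Gaussian variables, each of variance $2\pi k\lambda(0)(1-e^{-\Lambda L})/\Lambda$. This proves Corollary \ref{cor:explicit}.

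\section{Summary}\label{sec:sum}

Starting from the Helmholtz equation, we found the leading order of the wave transferred between two rough step-index waveguides, however fast their separation grows as the roughness tends to zero. Evanescent coupling dominates while $e^{-\eta d}\gg\eps^3$. For wider gaps the transfer is due to the capture of leaked radiation. Its power is of order $\eps^2$ until the gap is as wide as the rough section is long, and of order $1/d$ afterwards. The reflections in the gap add in power for $d\ll\eps^{-4}$, and in amplitude from there on.

The analysis does not cover the cutoff frequencies excluded by \eqref{eq:cutoff}, nor ranges much longer than $\eps^{-2}$. When $d$ exceeds every power of $1/\eps$, the convergence in law holds, but we control the moments only on the event $\Omega_\eps$.

\appendix
\section{Proof of Lemma \ref{lem:green}}\label{ap:green}

\emph{One waveguide.} On the interval $(-1,D+1)$, $\widehat G^\infty$ is the inverse of the form
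\[
\int\big[p'h'-(\mu^2+Q\one_{(0,D)})ph\big]dy-i\mu\big[(ph)(-1)+(ph)(D+1)\big].
\]
This is a Fredholm family of index zero from $H^1$ to $H^{-1}$, analytic in $\mu$ and uniformly coercive for large $|\kappa|$. It is injective for real $\kappa\ne\pm\beta_l$; at $\mu=0$ this is \eqref{eq:cutoff}. So $\widehat K^\infty$ is bounded. At the interface points $\widehat G^\infty$ equals $i(1+r)/2\mu$ or $i\psi(D)/2\mu$. Both are $O(1/|\kappa|)$, which gives the $L^2$ property.

\emph{The poles.} The even and odd modes of the pair are the roots of $1/r=\pm e^{i\mu d}$. Comparing the residues in $\widehat G^\infty(0,0)=i(1+r)/2\mu$, we find $1/r=(\kappa-\beta_l)/\beta_l'+O((\kappa-\beta_l)^2)$. By Rouch\'e's theorem each of the two equations has one root near $\beta_l$, and \eqref{eq:split} follows. The bounds on the denominator below exclude other roots.

In the plane of $\kappa^2$, take two fixed concentric circles about each $\beta_l^2$, so small that $\im\mu\ge\eta'$ on them. There $\widehat G^d=O(e^{-\eta'd})$. Integrating $\widehat G_{11}\pm\widehat G_{21}$ over a circle, we get $2\phi_{l,e/o}\otimes\phi_{l,e/o}=\phi_l\otimes\phi_l+O(e^{-\eta'd})$ on waveguide $1$. This proves the claim on $\Phi_{j,a}$.

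The difference $\widehat G^d-\widehat K^d$ is the sum of the principal parts of $\widehat G^d$. By Cauchy's formula on the inner circles, it is $O(e^{-\eta'd}/(1+|\kappa|^2))$ outside the outer circles. By the maximum principle, $\widehat K^d=O(e^{-\eta'd})$ inside them.

\emph{The range $|\kappa|>k$.} By \eqref{eq:r} and \eqref{eq:cutoff}, near $\mu=0$ the coefficient $r$ is analytic in $\mu$, $r=-1+O(\mu)$, and $\|\psi\|_{H^2}\le C|\mu|$. Let $\mu=i\upsilon$. For small $\upsilon>0$ and large $d$ we have $|r|^2e^{-2\upsilon d}\le e^{-\upsilon d}$, so $|\widehat G^d|\le C\upsilon/(e^{\upsilon d}-1)\le C/d$. For the other $\upsilon$ outside the circles, $r$ is bounded and $|\widehat G^d|\le Ce^{-\upsilon d/2}$. Altogether,
\begin{equation}\label{eq:rem}
\big|\widehat K^d-\one_{|\kappa|<k}\widehat G^d\big|\le\frac C{d\,(1+\kappa^2)}.
\end{equation}

\emph{The range $|\kappa|<k$.} Here $1-|r|^2=|\psi(D)|^2\ge c\mu^2$, so $|\widehat G^d|\le C/\mu$. For small $\mu$ write $r^2e^{2i\mu d}=|r|^2e^{2i\varpi(\mu)}$, where $\varpi(0)=0$ and $d/2\le\varpi'\le2d$. Then $|1-r^2e^{2i\mu d}|^2\ge c(\mu^4+\sin^2\varpi)$. Since $|d\kappa|\le C\mu\,d\mu$,
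\[
\int_{0<\mu<\mu_0}|\widehat G^d|^2d\kappa\le C\int_0^{\mu_0}\frac{\mu^3\,d\mu}{\mu^4+\sin^2\varpi}.
\]
The part where $\varpi\le\pi/2$ is at most $C\mu_0^2/d^2$. Where $|\varpi-m\pi|\le\pi/2$ with $m\ge1$, we have $\mu\asymp m/d$, and the contribution is at most $C(m/d)^3\,d^{-1}(m/d)^{-2}=Cm/d^2$. Only $m\le C\mu_0d$ occur, so the integral is at most $C\mu_0^2$. This proves \eqref{eq:graze} and the first bound in \eqref{eq:Kd}.

Finally, the part $\mu>\mu_0$ of the symbol gives an operator of norm at most $C/\mu_0$. The part $0<\mu<\mu_0$ gives an operator on $(0,\ell)$ of norm at most $C\mu_0/\eps$. The choice $\mu_0=\eps^{1/2}$ proves the second bound in \eqref{eq:Kd}.

\section{Proof of Lemma \ref{lem:cross}}\label{ap:cross}

Let $d_m=(2m+1)d$. For $|\kappa|<k$,
\begin{equation}\label{eq:series}
\widehat G^d_{21}=\sum_{m\ge0}\frac i{2\mu}\,r^{2m}e^{i\mu d_m}\,\psi\otimes\psi.
\end{equation}

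\emph{Case {\rm(i)}.} The norm bounds and \eqref{eq:weakK} follow from \eqref{eq:Kd}. The Fourier transform of $\chi$ is integrable, so it suffices to prove \eqref{eq:wigner} with $e^{i\upsilon t}$, $\upsilon\in\RR$, in place of $\chi(t)$. The left side is then
\[
\frac1{2\pi}\int\widehat{\mathcal K}(\kappa)\,\overline{\widehat{\mathcal K}(\kappa')}\,e^{-i\kappa's}\,d\kappa,\qquad\kappa'=\kappa+\omega+\eps^2\upsilon.
\]
By \eqref{eq:graze}, we may restrict the symbol to $\mu>\mu_0$ and keep finitely many terms of \eqref{eq:series}, with an arbitrarily small error. The term $(m,m')$ has the phase
\[
d\big[(2m+1)\mu(\kappa)-(2m'+1)\mu(\kappa+\omega)\big]-(2m'+1)\bar d\,\upsilon\,\mu'(\kappa+\omega)+o(1).
\]
The bracket is analytic in $\kappa$, and it is not constant unless $\omega=0$ and $m=m'$. By the Riemann--Lebesgue lemma only these terms survive. Their phase tends to $\upsilon t_m(\kappa)$, which gives \eqref{eq:wigner}. Without the conjugation the bracket has a plus sign, so it is strictly concave and no term survives.

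\emph{The kernel for $d\gg\ell$.} Let $|z|\le2\ell$. The remainder \eqref{eq:rem} contributes $O(1/d)$ to $K_{21}(z)$. Split \eqref{eq:series} with a fixed smooth cutoff into a part with small $\mu$ and the rest.

In the first part take $\mu$ as the integration variable. The term $m$ has a smooth amplitude that is independent of $m$ and vanishes to second order at $\mu=0$. Its phase is
\[
\mu d_m-2im\log(-r)\pm z(k^2-\mu^2)^{1/2}.
\]
This phase has nonnegative imaginary part. Its derivative is at least $d_m/2$ in modulus, and its next two derivatives are $O(d_m)$. Two integrations by parts bound the term by $Cd_m^{-2}$. So the first part of the kernel is $O(d^{-2})$.

The second part has a bounded symbol, and we conclude that $\|K_{21}\|_{\cH^{-2}\to\cH^2}\le C$. On its support $|r|\le r_1<1$. The phase $\mu d_m+\kappa z$ has one nondegenerate stationary point, at $\kappa=O(\ell/d)$. The error in the stationary phase formula for the term $m$ is $O((1+m)^Cr_1^{2m}d^{-3/2})$. Summing over $m$, we get
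\begin{equation}\label{eq:far}
K_{21}(z)=\frac{e^{i\pi/4}}{\sqrt{8\pi kd}}\ \psi_0\otimes\psi_0\sum_{m\ge0}\frac{r_0^{2m}e^{ikR_m(z)}}{\sqrt{2m+1}}+o(d^{-1/2}),\qquad R_m(z)=(d_m^2+z^2)^{1/2}.
\end{equation}
In particular $|K_{21}|_\ell\le C\gamma/\eps$.

\emph{Case {\rm(ii)}.} Here $\gamma/\eps^2\to\infty$, so the operator norm is $o(\gamma/\eps^2)$ and \eqref{eq:weakK} holds. Insert \eqref{eq:far} in \eqref{eq:wigner} and note that $R_m(z+s)=R_m(z)+o(1)$. The phases $k(R_m-R_{m'})+\omega z$ with $m\ne m'$, and all the phases $k(R_m+R_{m'})+\omega z$, have second derivative at least $c_{m,m'}/d$ in modulus. By van der Corput's lemma, each contributes $O(\eps^2d^{1/2})=o(1)$. The terms $m=m'$ give \eqref{eq:wigner}.

\emph{Case {\rm(iii)}.} Now $R_m=d_m+z^2/(2d_m)+o(1)$, and \eqref{eq:far} is the stated expansion. Since $\Xi$ is smooth, an integration by parts gives \eqref{eq:weakK}.

\section{Proof of Corollary \ref{cor:order}}\label{ap:order}

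We pass to subsequences along which $\cP^\eps/\cP_*$ converges in law, by Theorem \ref{thm:first} or Theorem \ref{thm:main}. We must show that the limit is almost surely nonzero.

\emph{The case $\theta\to0$, $\alpha<1$.} Solving for $\sA_2(0)$ in \eqref{eq:limit}, we get
\[
\sA_{2,+}(L)=\int_0^L\varrho(t)\big(\alpha\sA_1dt+(1-\alpha)dW\big),\qquad\varrho(t)=i\Big(1,\,-\frac{P_{2,+-}(L)}{P_{2,--}(L)}\Big)P_2(L)P_2(t)^{-1}\sigma.
\]
The vectors $\varrho(t)$ and $\sA_1(t)$ never vanish. In cases (i) and (ii), the right side of \eqref{eq:Wgauss} is positive on $(0,L)$, because $\lambda_{\pm1}>0$ near $\kappa=0$. So, given $B$, $\sA_{2,+}(L)$ is Gaussian with positive variance, and it has no atom.

In case (iii), the $\xi_{j,a}$ are independent of $P_1,P_2$, because $\pm\beta\notin\{0,\pm2\beta\}$. Also $\Xi(0)\ne0$, because a power series with positive decreasing coefficients has no zero in the open unit disc. Given $P_1$, the bracket in \eqref{eq:Wfar} at $t=0$ is Gaussian with positive variance. Being continuous in $t$, it is almost surely nonzero near $t=0$. Given $P_1,P_2$ and $\xi_1$, the variable $\sA_{2,+}(L)$ is again Gaussian with positive variance.

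\emph{The remaining cases.} These are $\theta\to0$ with $\alpha=1$, and $\theta\to\theta_0\in(0,\infty]$. The scalar part of $\Theta$ can be removed by a rotation of the phases that preserves the law of $M$, so we take $\Theta$ proportional to $S$. If $\theta_0=\infty$, we may assume that $e^{iL\Theta}\to e^{i\vartheta'S}$. As in section \ref{sec:diff}, $U^{-1}P$ then converges to the solution of the equation driven by the Brownian motion $M^*$ whose covariance is the average over $s$ of that of $e^{-is\sigma S}Me^{is\sigma S}$.

In each case, after multiplication by $\det P_{--}(L)$, the limit amplitude is a polynomial $X$ in the entries of $P(L)$ and $\int_0^LP\otimes P\,dt$, where $P$ solves a linear stochastic equation with constant coefficients. Expand the driving Brownian motion in an orthonormal basis of its Cameron--Martin space, with independent Gaussian coefficients. Shifting one coefficient by $s$ adds to the equation a drift that is linear in $s$. By variation of constants, $X$ is an entire function of $s$. Hence, for almost all values of the other coefficients, the event $\{X=0\}$ has conditional probability $0$ or $1$. Up to null sets it thus depends on no single coefficient, so it is a tail event and has probability $0$ or $1$.

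To exclude probability $1$ we use the support theorem \cite{SV}: the support of the law of $P$ contains the solutions of its Stratonovich equation with the noise replaced by any smooth control. Since $X$ is continuous in $P$, it suffices to find one control with $X\ne0$. Apart from the term $i\sigma\Theta$, the Stratonovich drift is diagonal and is the same for both waveguides.

If $\alpha=1$, the zero control gives an amplitude of modulus $Le^{-\Lambda L/2}$. Otherwise let $S'={\rm diag}(1,-1)$ in the waveguide index. Since $\hR(0)>0$, the constant control $is\sigma S'$ is admissible for real $s$. For $\theta_0<\infty$ it gives a nonzero multiple of $\sin(L\sqrt{\theta_0^2+s^2})$. For $\theta_0=\infty$ its conjugate by $e^{i\pi\sigma S/4}$ is admissible too. It gives a squared modulus proportional to $\sin^2\vartheta'\cos^2sL+\cos^2\vartheta'\sin^2sL$. Each expression is nonzero for some $s$, which completes the proof.

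\end{document}
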